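\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Gsc}{G_{\rm sc}}
\newcommand{\Gad}{G_{\rm ad}}
\newcommand{\co}{\mathcal O}
\newcommand{\ci}{\mathcal I}
\newcommand{\cl}{\mathcal L}
\newcommand{\cx}{\mathcal X}
\newcommand{\car}{\mathcal R}
\newcommand{\fu}{\mathfrak u}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Frobenius splitting of $G$-Schubert varieties]
{Frobenius splitting of $G$-Schubert varieties via integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
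He and Thomsen proved that, in positive characteristic, the $G$-Schubert
varieties in an equivariant embedding $X$ of a connected reductive group $G$
are all compatible with one Frobenius splitting of $X$, and that each of them
is stably split along an ample divisor if $X$ is smooth, projective and
toroidal. We give a short proof. The splitting is written down from the
character of the Steinberg module. This character is an iterated derivative of
a highest weight matrix coefficient, and compatibility follows by integration
by parts. No earlier splitting theorem for flag varieties or embeddings is
used, and the second statement is obtained for every projective embedding.
\end{abstract}

\maketitle

\section{Introduction}

Fix a connected reductive group $G$ over an algebraically closed field $k$ of
characteristic $p>0$, together with a Borel subgroup $B$. A normal irreducible
$G\times G$-variety $X$ is an \emph{equivariant embedding} of $G$ if it has
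$G$, acted on by left and right translation, as an open orbit. Moving a
$B\times B$-orbit closure $V\subset X$ by the diagonal subgroup gives a
\emph{$G$-Schubert variety} $\diag(G)\cdot V$. In the wonderful
compactification of an adjoint group one obtains in this way the closures of
the $G$-stable pieces of Lusztig \cite{L}.

The main theorem of He and Thomsen \cite[Section 9]{HT2} has two parts. The
first says that every $X$ has a Frobenius splitting, canonical for the diagonal
Borel subgroup, which is compatible with all $G$-Schubert varieties. The second
says that, for $X$ smooth, projective and toroidal, each $G$-Schubert variety
is compatible with a splitting along an explicit divisor, and is therefore
stably split along an ample divisor. We prove the first part as
Theorem~\ref{main} and the second as Theorem~\ref{divisor} and
Corollary~\ref{amplesplit}. For the ample divisor we only need $X$ to be
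projective.

The proof in \cite{HT2} starts from a splitting of $X$ compatible with the
$B\times B$-orbit closures, which was obtained in \cite{HT1} by determining the
inclusions among them. A theory of the Frobenius morphism on varieties
$G\times_PX$ is then developed in order to split
$(G\times G)\times_{B\times B}X$. It is combined with the splitting of the
diagonal in $G/B\times G/B$ and the surjectivity theorem of \cite{RR}, and the
result is pushed forward to $X$. The divisor requires a second construction of
the same kind. The later criterion \cite[Section 4]{HT3}, which allows more
general subgroups, rests on the same theory.

Our argument stays on $X$. Let $\omega$ be an invariant volume form on $G$ and
let $\Tr$ be the trace map of Frobenius. Two matrix coefficients $c,c'$ of the
Steinberg module define a map
\[
\varphi_{c,c'}:F_*\co_X\to\co_X,\qquad f\mapsto \Tr(cc'f\omega)/\omega .
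\]
Given a point $z$ of a subvariety $Z$, consider those $c$ for which
$\varphi_{c,c'}(f)$ vanishes at $z$ for all $c'$ and all $f$ vanishing on $Z$.
Since $\Tr$ kills exact forms, a derivative can be moved from $c$ to $c'f$.
Hence this space of coefficients is stable under the Lie algebra of any
subgroup of $G\times G$ preserving $Z$, \emph{even if that subgroup moves $z$}.
A weight count shows that the space is nonzero when $Z=V$, so it contains the
highest weight coefficient $\tau$. For $Z=\diag(G)\cdot V$ it then contains the
Steinberg character $\chi$, which is an iterated derivative of $\tau$ along
$\diag(G)$. Thus every $\varphi_{\chi,c'}$ is compatible with every
$G$-Schubert variety, and one of these maps gives both parts of the theorem.
Besides the trace map and basic facts on the Steinberg module, we use the Bruhat
and Cartan decompositions. No result of \cite{HT1,HT2,HT3} is used.

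Several ingredients are taken from earlier work. Splittings were built from
pairs of vectors in the Steinberg module by Lauritzen and Thomsen \cite{LaT}
for flag varieties, and by Brion and Polo \cite{BP} for the wonderful
compactification. The character $\chi$ is the invariant vector $v_\Delta$ of
\cite{HT2}. Splitting sections very close to ours, with a product of
fundamental characters in place of $\chi$, were used by Thomsen \cite{T} and by
Lynderup and Thomsen \cite{LyT} to study Steinberg fibers. Products of
$(p-1)$-st powers of root vectors occur in the algebraic splittings of Kumar
and Littelmann \cite{KL}. Obtaining an anticanonical section as a wedge of
vector fields is an argument of Brion, see \cite[Lemma 1.3]{Ta}, and a Borel
stable ample divisor is used as here in \cite[Proposition 2.1]{Ta}. The
contribution of this paper is the proof of compatibility.

Sections 2 and 3 fix notation and recall the standard facts. Section 4
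constructs the maps $\varphi_{c,c'}$, and Section 5 proves the theorem. The last
two sections are complements. They recover the cohomological results of
\cite{HT2} and the extension to $\car$-Schubert varieties.

\section{Notation}

Subvarieties are reduced and points are closed.

\subsection{The group}
Write $B=TU$, with $T$ a maximal torus and $U$ unipotent, and let $B^-=TU^-$ be
the opposite Borel subgroup. The roots of $U$ form the set $R^+$, with half sum
$\rho$. We write $\alpha_i$ and $s_i$ for the simple roots and reflections, and
$w_0$ for the longest element of the Weyl group. Products over $R^+$ are taken
in a fixed order. For $\alpha\in R^+$ choose parametrizations $u_\alpha$,
$u_{-\alpha}$ of the root subgroups, with tangent vectors
$e_\alpha\in\fu=\Lie(U)$ and $f_\alpha\in\fu^-=\Lie(U^-)$. Let $\Gad$ be the
adjoint group, and let $\Gsc$ be the simply connected cover of the derived group
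of $G$, with Borel subgroup $B_{\rm sc}$ lying over $B$. We identify the root
subgroups of these three groups.

\subsection{Embeddings}
Throughout, $X$ is an equivariant embedding of $G$, and we write
$(g_1,g_2)\cdot z=g_1zg_2^{-1}$. The big cell $\Omega=UTU^-$ is the open
$B\times B^-$-orbit. The prime divisors of $X$ outside $\Omega$ are the
closures $D_i$ of the cells $Bs_iB^-$ and the boundary divisors
$X_j\subset X\setminus G$. If $V\subset X$ is closed and $B\times B$-stable,
then $\diag(G)\cdot V$ and $(G\times G)\cdot V$ are closed, because $G/B$ is
complete.

\subsection{The Steinberg module}\label{steinberg}
Put $\sigma=(p-1)\rho$ and let $\St$ be the simple $\Gsc$-module of highest
weight $\sigma$. Choose nonzero vectors $v_\pm$ of weights $\pm\sigma$. We use
the following facts \cite[II.2.5, II.3.18]{J}: the module $\St$ is self-dual,
and each of the families
\[
\prod_{\alpha\in R^+} f_\alpha^{n_\alpha}v_+\qquad\text{and}\qquad
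\prod_{\alpha\in R^+} e_\alpha^{n_\alpha}v_-\qquad(0\le n_\alpha<p)
\]
is a basis of $\St$. In particular, for $\mathbf f=\prod f_\alpha^{p-1}$ and
$\mathbf e=\prod e_\alpha^{p-1}$ we have $\mathbf fv_+\in k^\times v_-$ and
$\mathbf ev_-\in k^\times v_+$.

Let $E$ be the $\Gsc\times\Gsc$-module $\St^*\otimes\St$. We regard
$\ell\otimes v\in E$ as the function $g\mapsto\ell(gv)$ on $\Gsc$. Let
$\ell_\pm\in\St^*$ take the coefficient of $v_\pm$ in a basis of weight
vectors. We single out three elements of $E$:
\[
\tau=\ell_-\otimes v_+,\qquad \delta=\ell_-\otimes v_-,\qquad
\chi=\text{the character of }\St .
\]

\begin{lem}\label{rep}
\begin{enumerate}
\item Every nonzero $\fu\times\fu$-stable subspace of $E$ contains $\tau$.
\item For the diagonal action, $\mathbf f\tau$ is a nonzero multiple of $\chi$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The quotient $\St/\fu\,\St$ is spanned by $v_-$. So the vectors killed by
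$\fu$ form the line $k\ell_-$ in $\St^*$ and, by self-duality, the line $kv_+$
in $\St$. Hence the vectors of $E$ killed by $\fu\times\fu$ form the line
$k\tau$. As $\fu\times\fu$ acts nilpotently, it kills a nonzero vector in each
nonzero stable subspace.

(2) Identify $E$ with $\End(\St)$. Then $\chi$ is the identity, and $\tau$ has
weight $2\sigma$ and sends $v_-$ to $v_+$. The restricted enveloping algebra of
$\fu^-$ has no weight below $-2\sigma$, so $f_\alpha\mathbf f=0$ in it for all
$\alpha$. Thus the endomorphism $\mathbf f\tau$ commutes with $\fu^-$. It has
weight zero, and $v_+$ generates $\St$ over $\fu^-$, so it is a scalar. Finally
$\fu^-$ kills $v_-$, whence
$(\mathbf f\tau)(v_-)=\mathbf f(\tau(v_-))=\mathbf fv_+\ne0$.
\end{proof}

\section{Frobenius splitting and the trace map}

\subsection{Definitions}
Let $F$ be the absolute Frobenius morphism. As $k$ is perfect, the definitions
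below agree with those made in \cite{HT2} for the relative one. Let $\End_F(X)$
be the space of $\co_X$-linear maps $\varphi:F_*\co_X\to\co_X$, with $k$ acting
on the source. Such a map extends to an additive map of $k(X)$ with
$\varphi(a^pf)=a\varphi(f)$. It is a \emph{Frobenius splitting} if
$\varphi(1)=1$, and it is \emph{compatible} with a closed subvariety $Z$ if it
preserves the ideal sheaf $\ci_Z$. A \emph{$\diag(B_{\rm sc})$-canonical
splitting} is a $\diag(B_{\rm sc})$-equivariant linear map
$\St\otimes k_\sigma\to\End_F(X)$ with a splitting in its image. It is
compatible with $Z$ if every element of its image is.

Let $A$ be an effective Cartier divisor, and view $\co_X(A)$ inside $k(X)$. A
\emph{stable splitting along $A$} is an $\co_X$-linear map
$F^r_*\co_X(A)\to\co_X$, for some $r\geq1$, which sends $1$ to $1$. For $r=1$ it
is called an \emph{$A$-splitting}. It is compatible with an irreducible closed
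subvariety $Z$ if $Z$ is not contained in the support of $A$ and
$\ci_Z\co_X(A)$ is mapped into $\ci_Z$. It then induces a stable splitting of
$Z$ along $A|_Z$.

\subsection{The trace map}\label{trace}
We recall the following from \cite[Section 1.3]{BK}. The trace map, or Cartier
operator, is an additive map $\Tr$ on rational differential forms of top degree
with $\Tr(a^p\theta)=a\Tr(\theta)$. It commutes with automorphisms and kills
exact forms. In local coordinates $\zeta_i$,
\[
\Tr\Big(\prod\zeta_i^{n_i}\,d\zeta\Big)=\prod\zeta_i^{(n_i+1)/p-1}\,d\zeta ,
\]
where the right side means zero unless all exponents are integers. On a smooth
variety, the rule
\begin{equation}\label{duality}
a\theta^{1-p}\longmapsto\big(f\mapsto\Tr(af\theta)/\theta\big)
\end{equation}
identifies the sections of the $(1-p)$-th power of the canonical sheaf with the
maps $F_*\co\to\co$. Here $\theta$ is any nonzero rational form of top degree.
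Since $X$ is normal, a rational section having no pole along any prime divisor
of $X$ defines an element of $\End_F(X)$.

\section{Maps defined by matrix coefficients}

\subsection{Coordinates}
Write the points of $\Omega$ as
$\prod u_\alpha(x_\alpha)\cdot t\cdot\prod u_{-\alpha}(y_\alpha)$. A character
$\gamma$ of $T$ gives a function $t^\gamma$ on $\Omega$. The functions given by
a basis of the character group are denoted by $t_i$.

All weights of $\St\otimes\St$ lie in the root lattice, so it is a
$\Gad$-module. Hence a product $cc'$ of two elements of $E$ is a regular
function on $\Gad$, and therefore on $G$. On $\Omega$ we have
$\delta^2=t^{-2\sigma}$, so $\bar c=c\delta/\delta^2$ is a regular function on
$\Omega$.

Suppose that $c=\ell\otimes v$, where $v$ has weight $\nu$ and $\ell$ vanishes
on all weight spaces except that of $\mu$. Expand $\ell(utu^-v)$ by splitting
$u^-v$ into its components of weights $\gamma-\sigma$. This shows that $\bar c$
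is a linear combination of monomials $x^mt^\gamma y^n$ with
\begin{equation}\label{weights}
\gamma\in\mathbb NR^+,\qquad
\sum m_\alpha\alpha=\mu+\sigma-\gamma,\qquad
\sum n_\alpha\alpha=\nu+\sigma-\gamma .
\end{equation}

\subsection{Construction}
Let $\eta$ be the wedge product of all the vector fields
$\partial_{x_\alpha}$, $t_i\partial_{t_i}$ and $\partial_{y_\alpha}$. Up to a
nonzero scalar, it is the wedge product of the vector fields on $X$ defined by a
basis of $\Lie(B\times U^-)$. Indeed, $\fu$ and $\fu^-$ give frames of the
affine spaces $U$ and $U^-$, whose determinants are units and hence constants,
while $\Lie(T)$ gives the $t_i\partial_{t_i}$ modulo vector fields along $U$.

It follows that $t^{2\rho}\eta$ is $B\times U^-$-invariant. So we may normalize
the $G\times G$-invariant volume form $\omega$ on $G$ by
$\omega^{-1}=t^{2\rho}\eta$, and then
\begin{equation}\label{section}
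cc'\omega^{1-p}=\bar c\,\bar c'\eta^{p-1}\qquad(c,c'\in E).
\end{equation}

\begin{lem}\label{order}
The section $cc'\omega^{1-p}$ vanishes to order at least $p-1$ along each
$X_j$. If $c'=\delta$, it also does so along each $D_i$.
\end{lem}

\begin{proof}
The vector fields coming from $\Lie(B\times U^-)$ are tangent to $X_j$, so
$\eta$ vanishes along $X_j$. This proves the first claim for
$\delta^2\omega^{1-p}=\eta^{p-1}$. As $\omega$ and $X_j$ are invariant, it holds
for $(g\delta)^2\omega^{1-p}$ for all $g\in\Gsc\times\Gsc$. It then holds for
$(g\delta)(g'\delta)\omega^{1-p}$, whose square is a product of two such
sections. Since $\St$ is simple, the translates $g\delta$ span $E$, and the
first claim follows.

The order of $t^{-\gamma}$ along $D_i$ is $\langle\gamma,\alpha_i^\vee\rangle$,
by the rank one calculation in \cite[proof of II.2.6]{J}. So
$(c\delta)^2=c^2t^{-2\sigma}$ has order at least $2(p-1)$ along $D_i$.
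\end{proof}

The section $cc'\omega^{1-p}$ is regular on $G$. By Lemma~\ref{order} and
Section~\ref{trace} it defines
\[
\varphi_{c,c'}\in\End_F(X),\qquad \varphi_{c,c'}(f)=\Tr(cc'f\omega)/\omega .
\]

\subsection{Three identities}
If $g\in G\times G$ and $\tilde g\in\Gsc\times\Gsc$ have the same image in
$\Gad\times\Gad$, the invariance of $\omega$ gives
\begin{equation}\label{equivariance}
g\cdot\varphi_{c,c'}(f)=\varphi_{\tilde gc,\tilde gc'}(g\cdot f).
\end{equation}
Next let $\xi\in\Lie(\Gsc\times\Gsc)$ act on $k(X)$ as a derivation. As $\omega$
is invariant, Cartan's formula gives $\xi(a)\omega=d(\iota_\xi(a\omega))$ for
$a\in k(X)$, and $\Tr$ kills this form. Taking $a=cc'f$ yields the formula for
integration by parts:
\begin{equation}\label{parts}
\varphi_{\xi c,c'}(f)=-\varphi_{c,\xi c'}(f)-\varphi_{c,c'}(\xi f).
\end{equation}
Finally, in coordinates,
\begin{equation}\label{local}
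\varphi_{c,c'}(f)^p=\Lambda(\bar c\,\bar c'f),\qquad
\Lambda=\prod_{\alpha}\partial_{x_\alpha}^{p-1}\partial_{y_\alpha}^{p-1}
\prod_i\big(1-(t_i\partial_{t_i})^{p-1}\big).
\end{equation}
By \eqref{duality} and \eqref{section}, this amounts to
$(\Tr(a\theta)/\theta)^p=\Lambda(a)$ for $\theta=\eta^{-1}$. Both sides are
$k(X)^p$-linear in $a$. Among the monomials in $x_\alpha,t_i,y_\alpha$ with
exponents between $0$ and $p-1$, both send $\prod(x_\alpha y_\alpha)^{p-1}$ to
$1$ and the others to $0$.

\begin{lem}\label{splitting}
For $c\in E$ the function $\varphi_{c,\delta}(1)$ is constant. It is nonzero if
$c$ has a nonzero component in the weight space $k(\ell_+\otimes v_+)$, and in
particular if $c=\chi$.
\end{lem}

\begin{proof}
We have $\varphi_{c,\delta}(1)^p=\Lambda(\bar c)$, and $\Lambda$ kills
$x^mt^\gamma y^n$ unless all $m_\alpha,n_\alpha\ge p-1$. Since
$(p-1)\sum\alpha=2\sigma$ and $\mu,\nu\le\sigma$, the relations \eqref{weights}
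then force $\mu=\nu=\sigma$, $\gamma=0$ and $m_\alpha=n_\alpha=p-1$. So only the
component of $c$ along $\ell_+\otimes v_+$ contributes, and for
$c=\ell_+\otimes v_+$ we get
$\Lambda(\bar c)=\ell_+(\mathbf e\mathbf fv_+)\ne0$.
\end{proof}

\section{Compatibility with $G$-Schubert varieties}

\subsection{Compatibility at a point}
For a closed subvariety $Z\subset X$ and a point $z\in Z$, define the subspace
\[
E(Z,z)=\{c\in E:\ \varphi_{c,c'}(f)(z)=0\ \text{ for all }c'\in E,\
f\in\ci_{Z,z}\}.
\]
It increases with $Z$. By \eqref{equivariance} we have
$\tilde gE(Z,z)=E(gZ,gz)$.

\begin{lem}\label{stable}
If $Z$ is stable under a smooth closed subgroup $H$ of $\Gsc\times\Gsc$, then
$E(Z,z)$ is stable under $\Lie(H)$.
\end{lem}

\begin{proof}
Each $\xi\in\Lie(H)$ preserves $\ci_{Z,z}$. So for $c\in E(Z,z)$ and
$f\in\ci_{Z,z}$, both terms on the right of \eqref{parts} vanish at $z$.
\end{proof}

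We must also know that $E(Z,z)$ is nonzero. For this we move $z$ to a standard
position.

\begin{lem}\label{limit}
Every $G\times G$-orbit in $X$ contains a point of the form
$h=\lim_{a\to0}\lambda(a)$, with $\lambda$ a dominant cocharacter of $T$.
\end{lem}

\begin{proof}
A curve through $z\in X$ which meets $G$ gives a point $z(a)\in X(k[[a]])$ that
lies in $G(k((a)))$ and has $z(0)=z$. The Cartan decomposition (\cite{IM},
\cite[Chapter 2, \S1]{MFK}) says that every element of $G(k((a)))$ has the form
$g_1(a)\lambda(a)g_2(a)$, with $g_i(a)\in G(k[[a]])$ and $\lambda$ dominant.
Writing $z(a)$ in this form, we see that $\lambda(a)$ has the limit
$g_1(0)^{-1}zg_2(0)^{-1}$.
\end{proof}

\begin{prop}\label{nonzero}
For every $z\in X$ we have $E(\overline{Bz},z)\ne0$.
\end{prop}

\begin{proof}
Write $z=g_1hg_2$, with $h$ and $\lambda$ as in Lemma~\ref{limit}. Let $L$ be
the centralizer of $\lambda$, put $B_L=B\cap L$, and let
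$S=\{\alpha\in R^+:\langle\alpha,\lambda\rangle>0\}$. Passing to the limit shows
that $lh=hl$ for $l\in L$, and that $uh=h$ for $u$ in the unipotent radical of
the parabolic subgroup $LB^-$. By the Bruhat decomposition we can write
$g_1=b\dot wlu$, with $l$ and $u$ of this kind, $b\in B$, and $w$ of minimal
length in its coset modulo the Weyl group of $L$. Then
$\dot wB_L\dot w^{-1}\subset B$. The translation $z'\mapsto b\dot w\,z'\,lg_2$
therefore sends $h$ to $z$ and $B_Lh$ into $Bz$. So it suffices to show that
$E(\overline{B_Lh},h)\ne0$.

By Section~\ref{steinberg}, $\mu=-\sigma+(p-1)\sum_{\alpha\in S}\alpha$ is a
weight of $\St$. Put $c=\ell\otimes v_+$, where $\ell\ne0$ vanishes on all
other weight spaces. Let $c'\in E$, and let $f\in\co_{X,h}$ vanish on $B_Lh$. We
show that $\varphi_{c,c'}(f)(h)=0$.

Set $\lambda(0)=h$ and consider the morphism
\[
\psi:\Omega\times\mathbb A^1\to X,\qquad (utu^-,a)\mapsto ut\lambda(a)u^- .
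\]
It sends $(1,0)$ to $h$, and $\psi^*$ multiplies the monomial $x^mt^\gamma y^n$
by $a^{\langle\gamma,\lambda\rangle}$. Hence $\psi^*$ commutes with $\Lambda$,
and $\psi^*\bar c$ and $\psi^*\bar c'$ are regular. In the local ring at $(1,0)$
let $I$ be the ideal generated by $a$ and all $x_\alpha^p$, $y_\alpha^p$. Then
$\Lambda(I)\subset I$.

A monomial of $\psi^*\bar c$ outside $I$ has $\langle\gamma,\lambda\rangle=0$ and
all $m_\alpha,n_\alpha\le p-1$. By \eqref{weights} it satisfies
\[
\sum m_\alpha\alpha=(p-1)\sum_{\alpha\in S}\alpha-\gamma,\qquad
\sum n_\alpha\alpha=2\sigma-\gamma .
\]
Pairing the first equation with $\lambda$ gives $m_\alpha=p-1$ for $\alpha\in S$.
The same equation now gives $\gamma=0$, and the second gives $n_\alpha=p-1$ for
all $\alpha$. Thus, modulo $I$, the function $\psi^*\bar c$ is a multiple of
\[
\prod_{\alpha\in S}x_\alpha^{p-1}\prod_{\alpha\in R^+}y_\alpha^{p-1}.
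\]
On the other hand, $\psi$ maps the common zero set of the coordinates $a$,
$x_\alpha$ ($\alpha\in S$) and $y_\alpha$ ($\alpha\in R^+$) into $B_Lh$. So
$\psi^*f$ lies in the ideal generated by these coordinates, and
$\psi^*(\bar cf)\in I$. By \eqref{local},
$\psi^*\varphi_{c,c'}(f)^p=\Lambda\psi^*(\bar c\,\bar c'f)$ lies in $I$, and so
vanishes at $(1,0)$.
\end{proof}

\subsection{The splitting}
By Lemma~\ref{splitting}, a nonzero multiple $\varphi$ of $\varphi_{\chi,\delta}$
is a Frobenius splitting of $X$.

\begin{thm}\label{main}
Let $X$ be any equivariant embedding of $G$. For every closed
$B\times B$-stable subvariety $V$ and every $c'\in E$, the map
$\varphi_{\chi,c'}$ is compatible with $\diag(G)\cdot V$. In particular,
$\varphi$ is compatible with all $G$-Schubert varieties and all
$G\times G$-orbit closures. Moreover, $X$ has a $\diag(B_{\rm sc})$-canonical
splitting with the same property.
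\end{thm}

\begin{proof}
Put $\cx=\diag(G)\cdot V$ and let $z\in V$. The space $E(V,z)$ is nonzero by
Proposition~\ref{nonzero} and $\fu\times\fu$-stable by Lemma~\ref{stable}. By
Lemma~\ref{rep}(1) it contains $\tau$. The larger space $E(\cx,z)$ is stable
under the diagonal Lie algebra by Lemma~\ref{stable}, so it contains $\chi$ by
Lemma~\ref{rep}(2). As $\chi$ is invariant under the diagonal action, we get
$\chi\in E(\cx,z)$ for all $z\in\cx$. This says that every $\varphi_{\chi,c'}$
preserves $\ci_\cx$.

The map $c'\mapsto\varphi_{\chi,c'}$ is $\diag(\Gsc)$-equivariant. Restrict it
to $\St^*\otimes kv_+\simeq\St\otimes k_\sigma$. The image contains the
translate of $\varphi$ by $(\dot w_0,\dot w_0)$, so this restriction is a
canonical splitting.
\end{proof}

\subsection{Splitting along divisors}

\begin{thm}\label{divisor}
Let $\cx$ be a $G$-Schubert variety in $X$ and put $Y=(G\times G)\cdot\cx$. Let
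$A$ be an effective Cartier divisor on $X$ whose support is disjoint from
$\Omega$ and does not contain $Y$. If $r\ge1$ and all multiplicities of $A$ are
less than $p^r$, then $\varphi^r$ is a stable splitting along $A$ which is
compatible with $\cx$ and $Y$.
\end{thm}

\begin{proof}
Let $\ord$ be the valuation of a prime divisor outside $\Omega$. By
Lemma~\ref{order}, $\ord f>-p$ implies $\ord\varphi(f)\ge0$. Multiplying by
$p$-th powers, we find that $\ord f>-pq$ implies $\ord\varphi(f)>-q$ for every
integer $q$. So $\ord f>-p^r$ implies $\ord\varphi^r(f)\ge0$. As $X$ is normal,
$\varphi^r$ maps $\co_X(A)$ into $\co_X$.

The support of $A$ is $B\times B^-$-stable, and $(B\times B^-)\diag(G)$ is dense
in $G\times G$. If the support contained $\cx$, it would therefore contain $Y$.
So for $Z=\cx$ and for $Z=Y$, the complement of the support is dense in $Z$. If
$f$ is a local section of $\ci_Z\co_X(A)$, then $\varphi^r(f)$ vanishes on this
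dense subset by Theorem~\ref{main}, and hence on $Z$.
\end{proof}

If $X$ is smooth and toroidal, then no $D_i$ contains a $G\times G$-orbit
\cite[Proposition 6.2.3]{BK}, and we may take $r=1$ and
\begin{equation}\label{D}
A=(p-1)\Big(\sum_iD_i+\sum_{X_j\not\supset Y}X_j\Big).
\end{equation}
This is \cite[Proposition 9.9]{HT2}, where our $D_i$ is written $(1,w_0)D_i$.

\begin{cor}\label{amplesplit}
Let $X$ be any projective equivariant embedding, and let $\cx$ and $Y$ be as
above. Then $X$ has a stable splitting along an ample divisor which is
compatible with $\cx$ and $Y$. In particular, $\cx$ has a stable splitting along
an ample divisor.
\end{cor}

\begin{proof}
We show that $A$ can be chosen ample in Theorem~\ref{divisor}. Take
$h=\lim\lambda(a)\in Y$ as in Lemma~\ref{limit}. As $X$ is normal, it has a very
ample $G\times G$-linearized line bundle \cite[Corollary 1.6]{MFK}. Let $N_m$ be
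the space of global sections on which $(\lambda(a),1)$ acts by $a^m$, and take
$m$ maximal with $N_m\ne0$. Since $\lambda$ is dominant, $N_m$ is
$B\times B^-$-stable, so it contains a $B\times B^-$-eigenvector $s$. The
divisor $A$ of $s$ is ample and misses the open orbit $\Omega$.

Some $s'\in N_{m'}$, with $m'\le m$, is nonzero at $h$. The function
$(s'/s)(\lambda(a))=a^{m-m'}(s'/s)(1)$ has no pole at $a=0$. Hence $s(h)\ne0$,
and the support of $A$ does not contain $Y$.
\end{proof}

This completes the proof of the theorem of He and Thomsen.

\section{Cohomology of nef line bundles}

\begin{cor}\label{cohomology}
Let $X$, $\cx$ and $Y$ be as in Corollary~\ref{amplesplit}. If $\cl$ is a nef
line bundle on $\cx$, then ${\rm H}^i(\cx,\cl)=0$ for $i>0$. If $Z$ is $X$ or
$Y$ and $\cl$ is a nef line bundle on $Z$, then
${\rm H}^0(Z,\cl)\to{\rm H}^0(\cx,\cl)$ is surjective.
\end{cor}

\begin{proof}
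Let $\mathcal F$ be $\co_\cx$ in the first case and the ideal sheaf of $\cx$ in
$Z$ in the second. The stable splitting along the ample divisor $A$ makes
$\mathcal F$ a direct summand of $F^r_*(\mathcal F(A))$. So
${\rm H}^i(\mathcal F\otimes\cl)$ embeds in
${\rm H}^i(\mathcal F\otimes\cl^{p^r}(A))$, and $\cl^{p^r}(A)$ is ample. On a
projective split variety, the structure sheaf and the ideal sheaf of a
compatible subvariety have no higher cohomology after an ample twist
\cite[Theorem 1.2.8]{BK}. Both claims follow.
\end{proof}

This contains \cite[Corollary 10.5]{HT2}. The case $Z=X$ was left open in
\cite[Remark 10.6]{HT2}. Related surjectivity results, for semi-ample bundles
and restriction to orbit closures, are due to Tange \cite[Section 2]{Ta}.

\section{Generalization to $\car$-Schubert varieties}

For $i=1,2$ let $P_i=L_iU_i$ be a standard parabolic subgroup, with Levi factor
$L_i\supset T$. Let $\vartheta:L_1\to L_2$ be an isomorphism which preserves $T$
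and maps simple root subgroups to simple root subgroups. Let $\car$ be the
product of the graph of $\vartheta$ with $U_1\times U_2$. An
\emph{$\car$-Schubert variety} is a subvariety $\car\cdot V$, with $V$ a
$B\times B$-orbit closure. Let $w_1$ be the longest element of the Weyl group of
$L_1$, and put $g=(\dot w_1\dot w_0,1)\in\Gsc\times\Gsc$. With $A$ as in
\eqref{D}, the next statement gives \cite[Proposition 12.1]{HT2}.

\begin{prop}
Every equivariant embedding $X$ has a splitting $\varphi_\car$ compatible with
all $\car$-Schubert varieties. If $Y=(G\times G)\cdot V$, and $A$ and $r$ are as
in Theorem~\ref{divisor}, then $\varphi_\car^r$ is a stable splitting along $gA$
which is compatible with $\car\cdot V$ and $Y$. Corollaries~\ref{amplesplit}
and~\ref{cohomology} hold for $\cx=\car\cdot V$.
\end{prop}

\begin{proof}
The simply connected cover $G_i$ of the derived group of $L_i$ is a subgroup of
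$\Gsc$, and $\vartheta$ lifts to an isomorphism $G_1\to G_2$. Its graph $H$
satisfies $\car\cdot V=H\cdot V$. This set is closed, since a Borel subgroup of
$H$ preserves $V$.

Under a Levi subgroup, the highest weight vector of a simple module generates a
simple module \cite[II.2.11]{J}. So $\ell_-$ and $v_+$ generate the Steinberg
modules of $G_1$ and $G_2$. Apply Lemma~\ref{rep}(2) to $H$ acting on their
tensor product inside $E$. We obtain an $H$-invariant vector $\chi_H$ in the
$\Lie(H)$-module generated by $\tau$. Being the identity tensor, it has a nonzero
component along $\dot w_1\ell_-\otimes v_+$, which is a multiple of
$g(\ell_+\otimes v_+)$. By Lemma~\ref{splitting} and \eqref{equivariance}, a
multiple $\varphi_\car$ of $\varphi_{\chi_H,g\delta}$ is a splitting. The first
paragraph of the proof of Theorem~\ref{main}, with $H$ and $\chi_H$ in place of
$\diag(G)$ and $\chi$, shows that it is compatible with $H\cdot V$ for every
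closed $B\times B$-stable $V$.

By Lemma~\ref{order}, the section defining $\varphi_\car$ vanishes to order at
least $p-1$ along each prime divisor outside $g\Omega$. The support of $gA$ is
stable under $B'=\dot w_1B^-\dot w_1^{-1}\times B^-$. This group contains the
unipotent radical opposite to $U_1\times U_2$, as well as
$(B\cap L_1)\times(B^-\cap L_2)$. Hence $\Lie(B')+\Lie(\car)=\Lie(G\times G)$, and
$B'\car$ is dense in $G\times G$. The proof of Theorem~\ref{divisor} therefore
applies to $gA$, and the two corollaries follow as before.
\end{proof}

\end{document}
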